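\documentclass[11pt,letterpaper]{article}
\usepackage{fullpage}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\func}[1]{\texttt{#1}}
\newcommand{\lcp}{\operatorname{lcp}}
\newcommand{\E}{\mathbf{E}}

\begin{document}

\title{On Dynamic Range Reporting by First and Last Digits}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
  A dynamic set of $w$-bit integers can be stored in linear space so
  that updates take $O(\lg w)$ time and a point in a query interval is
  found in $O(\lg\lg w)$ time. This is a theorem of Mortensen, Pagh and
  P\v{a}tra\c{s}cu, who also gave a tradeoff between the two times. We
  give a short proof of the entire tradeoff, with the same linear space
  and the same high-probability bounds per operation.

  The original solution searches for a branching ancestor in a trie, and
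  then needs a second data structure to get from the trie to the
  elements. We search for the element directly. To guide the search, it
  is enough to remember the first and last digit that follow a prefix,
  for several digit lengths. These lengths form a geometric sequence, so
  we can afford to keep the digits in mostly empty arrays, and no
  space-optimal perfect hashing is needed.
\end{abstract}

\section{Introduction}

In dynamic range reporting, a set $S$ of integers changes by insertions
and deletions, and a query $\func{findany}(a,b)$ asks for some element
of $S \cap [a,b]$, if there is one. Given one such element, a sorted
list of $S$ supplies the others in constant time each.

We work on a word RAM with the usual arithmetic and bitwise operations.
Words and elements have $w$ bits, and $n = |S|$. Answers are always
correct, and query times are worst case. Update times are not amortized,
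and hold with high probability (w.h.p.), meaning probability
$1 - O(n^{-c})$ for any chosen constant $c$.

For static sets, Miltersen et al.~\cite{mnsw} obtained constant query
time with $O(nw)$ words, and Alstrup, Brodal and Rauhe~\cite{abr} reduced
the space to $O(n)$. Mortensen, Pagh and P\v{a}tra\c{s}cu~\cite{mpp}
solved the dynamic problem in linear space, with the $O(\lg w)$ update
time of van Emde Boas~\cite{veb} and a query time of only $O(\lg\lg w)$.
The static problem has since received cleaner solutions through weak
prefix search \cite{bbpv,gglp}. These compute ranks in a sorted array,
and do not support updates. For the dynamic theorem, we know of no
earlier proof other than the original one.

All these solutions come down to finding the largest, or the smallest,
element with a given prefix $v$. The answers cannot simply be stored in
the trie of $S$, since one insertion may change $w$ of them. In
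\cite{mpp}, the query first finds the lowest branching ancestor of $v$ in
a compacted trie. To get from there to an element, the data structure
interleaves $S$ with a pair of parentheses for each branching node. This
longer list has a predecessor structure of its own, and a two-level
word-packed index for skipping runs of parentheses.

We search instead for the lowest branching ancestor \emph{at which $v$
turns left}. This node separates the desired element from its successor,
so one dictionary lookup finishes the query. The new point is
Lemma~\ref{lem:test}: a single stored digit tells whether this ancestor
lies above or below a suitably rounded depth. The compacted trie, the
parentheses, the second predecessor structure and the packed index all
disappear, as does the case analysis that follows the search in
\cite{mpp}.

Several ideas are inherited. Reading the keys with several digit lengths,
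binary searching among these lengths, storing depths in place of
pointers, and checking unreliable answers against a dictionary of
branching nodes are all taken from \cite{mpp}, which builds on
\cite{abr}. Indexing prefixes at rounded lengths also appears in
\cite{bbpv}. Keeping the minimum and maximum of each cluster is familiar
from the van Emde Boas structure, and summing its geometrically shrinking
key lengths is a folklore way to bound its space.

\subsection{Bloomier Filters with Room to Spare}

A \emph{Bloomier filter}~\cite{ckrt}, or just \emph{filter}, associates
$r$-bit values with a set of keys. One may insert an absent key with a
value, delete a present key, or look up any key. The lookup must be right
for a present key, and may return any $r$ bits for an absent one.

To achieve linear space w.h.p., \cite{mpp} develops a dynamic perfect
hashing scheme from Siegel's hash functions and word-packed search trees.
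Demaine et al.~\cite{dmpp} later gave an optimal and more elaborate one.
Range reporting needs much less. Our filter is an array, with collisions
sent to an ordinary dictionary. Setting collisions aside is also the idea
of \cite[Section 4]{mpp}, which uses succinct dictionaries and obtains
amortized expected bounds. We get high probability from a moment
calculation of a standard kind for polynomial hash functions
(cf.~\cite{dgmp}).

\subsection{The Tradeoff and the Tools}

Let $T_{pred}$ be the time for an update and a query in a linear-space
dynamic predecessor structure. We prove the main result of \cite{mpp},
which is Theorem 4 there.

\begin{theorem} \label{thm:range}
  Dynamic range reporting can be solved with $O(n)$ words of space and
  either of the following pairs of bounds:
  \begin{itemize}
  \item[(i)] for any $T_q \geq \lg\lg w$, query time $O(T_q)$ and update
    time $O(\lg_{T_q} w + T_{pred})$;
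  \item[(ii)] for any $T_u \geq \lg w$, update time $O(T_u)$ and query
    time $O(T_q)$, where $2^{T_q} = 2 + \lg_{T_u} w$.
  \end{itemize}
\end{theorem}

In particular, update time $O(\lg w)$ gives query time $O(\lg\lg w)$,
and update time $O(w^{\varepsilon})$ gives constant query time. The
separate results of \cite{mpp} on optimal filters and on the
greater-than problem are neither used nor reproved.

We rely on three standard tools, all of which \cite{mpp} uses as well.
\begin{itemize}
\item A dictionary with capacity $O(n)$, for keys and values of $O(w)$
  bits, needs $O(n)$ words. Lookups take constant time in the worst
  case, and updates take constant time w.h.p.~\cite{dm}.
\item One can take $T_{pred} = O(\lg w)$ w.h.p.~\cite{veb,willard,zfast}.
\item The longest common prefix $\lcp(x,y)$ of two strings of $O(w)$
  bits can be computed in constant time, by finding a most significant
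  bit~\cite{fw}.
\end{itemize}
As usual, the program may contain $O(1)$ constants that depend only on
$w$ and the chosen point of the tradeoff. One of ours is a sufficiently
large prime $P$ of $O(w)$ bits.

\section{Filters from Sparse Arrays}

We will need several filters at once. Keys and values have $O(w)$ bits,
and each key is tagged with the index of its filter. Filter $i$ stores
values of $r_i \geq 1$ bits and receives at most $N_i$ distinct keys
\emph{over its lifetime}. The sequence of updates is independent of the
random choices.

Filter $i$ gets an array of $m_i = s_i N_i$ cells, for an integer
\emph{slack} $s_i \geq 1$. A cell consists of $r_i$ bits and an occupancy
bit, and cells are packed into words. The cell of a key $\kappa$ is
$\phi(\kappa) \bmod m_i$. Here $\phi$ is a random polynomial of degree
less than $2k$ over $\mathbb{Z}_P$, the constant $k$ is even, and $P$
exceeds all keys and all $m_i$. The filters share $\phi$ and one
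\emph{overflow dictionary}.

An insertion writes the value in the key's cell if that cell is free.
Otherwise it puts the key and value in the overflow dictionary. A lookup
tries the overflow dictionary, and reads the cell if the key is not
there. A deletion removes the key from the overflow dictionary if it is
there, and otherwise frees its cell. A value is changed by deleting and
reinserting its key. Every present key is thus either in the overflow
dictionary or the sole owner of its cell, so lookups of present keys are
correct.

\begin{lemma} \label{lem:filter}
  If $\sum_i s_i N_i r_i = O(nw)$ and $\sum_i N_i / s_i = O(n)$, the
  arrays occupy $O(n)$ words, and w.h.p.\ only $O(n)$ distinct keys ever
  enter the overflow dictionary.
\end{lemma}

\begin{proof}
  The first claim is immediate. For the second, let
  $\mu = \sum_i N_i/s_i$. For each pair $\pi$ of distinct keys ever given
  to the same filter, let $I_\pi$ indicate that they have the same cell,
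  and let $X = \sum_\pi I_\pi$. At most $2X$ keys ever overflow. The cells
  of any $2k$ keys are independent, and a key of filter $i$ lands in a
  given cell with probability at most $2/m_i$. Hence $\E X \leq \mu$.

  For concentration, put $J_\pi = I_\pi - \E I_\pi$ and expand
  \[ \E (X - \E X)^k \;=\; \sum_{\pi_1, \dots, \pi_k}
     \E [J_{\pi_1} \cdots J_{\pi_k}]. \]
  View each term as a multigraph with edges $\pi_1, \dots, \pi_k$. The
  expectation factors over its connected components, and a component
  with just one edge contributes the factor zero. So only multigraphs
  with at most $k/2$ components matter.

  Consider a component on $q \geq 2$ keys of filter $i$. Bound $|J_\pi|$
  by $1$ outside a spanning tree, and remove the leaves of the tree one
  at a time. Given the cells of the other keys, the edge at a leaf has
  expected $|J_\pi|$ at most $4/m_i$. The component's factor is therefore
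  at most $(4/m_i)^{q-1}$ in absolute value. Summed over all choices of
  the filter and the $q$ keys, this is at most
  $\sum_i N_i^q (4/m_i)^{q-1} \leq 4^{q-1} \mu = O(n)$.

  Up to renaming keys there are only $O(1)$ multigraphs, so
  $\E (X - \E X)^k = O(n^{k/2})$. Markov's inequality gives
  $\Pr[X > \mu + n] = O(n^{-k/2})$.
\end{proof}

We give the overflow dictionary capacity $O(n)$ accordingly. Then filter
lookups take constant time, and filter updates take constant time w.h.p.

\section{Dynamic Range Reporting}

Fix a power of two $B$ with $4 \leq B \leq 4w^{1/4}$, and let $h$ be the
least integer with $B^h > w$. This section achieves
\begin{equation} \label{eq:main}
  \text{update time } O(T_{pred} + Bh), \qquad
  \text{query time } O(1 + \lg h).
\end{equation}
The choice $B = 4$ already gives $O(\lg w)$ and $O(\lg\lg w)$.

We keep $0^w$ and $1^w$ in $S$ as sentinels. Two separate bits record
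whether they really belong to the set, so we may assume that query
intervals exclude them.

A \emph{node} is a binary string $v$ of length $|v| \leq w$, and $v|_i$
is its prefix of length $i$. The node is \emph{active} if some element of
$S$ extends it. In that case $\min(v)$ and $\max(v)$ denote the smallest
and largest such element. A node $p$ is \emph{branching} if $p0$ and $p1$
are both active. Call consecutive elements $x < y$ of $S$
\emph{neighbors}. The map $(x,y) \mapsto \lcp(x,y)$ is a bijection from
pairs of neighbors to branching nodes, with inverse
$p \mapsto (\max(p0), \min(p1))$.

A node $u$ has \emph{order $t$} if $B^t$ divides $|u|$. With $t$
understood, the \emph{digit} of an element extending $u$ is the string of
$B^t$ bits that follows $u$, padded with zeros if necessary. We say that
$u$ \emph{splits} at order $t$ if the elements extending it have at least
two different digits.

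We store the following.
\begin{itemize}
\item[1.] A sorted doubly linked list of $S$, a predecessor structure
  for $S$, and a dictionary that maps each branching node to its pair of
  neighbors in the list.

\item[2.] For each $0 < t < h$, a filter $D_t$ whose keys are the nodes
  that split at order $t$. The value $D_t[u] = (f,g)$ gives the first and
  last digit after $u$, that is, the digits of $\min(u)$ and $\max(u)$.

\item[3.] Two filters $L$ and $R$. A pair of neighbors $x < y$ with
  $d = |\lcp(x,y)|$ owns the entries
  \[ L[t, x|_i] = d \qquad\text{and}\qquad R[t, y|_i] = d \]
  for all $0 \leq t < h$ and all multiples $i$ of $B^t$ with
  $d < i \leq \min\{w,\, d + B^{t+1}\}$.
\end{itemize}
In item 3, $i > d$ implies $x = \max(x|_i)$ and $y = \min(y|_i)$. So
different pairs own different keys, at most $Bh$ in each filter.

\paragraph{Space.}
Suppose for now that the structure starts with just the sentinels and
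receives $O(n)$ updates, with $n$ known in advance. Item 1 takes $O(n)$
words. We will see that an update creates at most one key in each $D_t$,
and at most two pairs of neighbors. Since $B^{h-1} \leq w$ and
$B \geq 4$, we can use these parameters in Lemma~\ref{lem:filter}:
\[
\begin{array}{c|ccc|cc}
  & N & r & s & sNr & N/s \\ \hline
  D_t \rule{0pt}{2.6ex} & O(n) & 2B^t \leq 8w/4^{h-t} & 2^{h-t}
      & O(nw/2^{h-t}) & O(n/2^{h-t}) \\
  L,\ R & O(nBh) & O(\lg w) & Bh & O(n \sqrt{w} \lg^3 w) & O(n)
\end{array}
\]
The last two columns sum to $O(nw)$ and $O(n)$, so the total space is
$O(n)$ words.\footnote{This holds even if $n$ is tiny compared with $w$.
The array of $D_t$ can start at bit $2^t Z$ for a suitable
$Z = O(nw/2^h)$, so no table of addresses is stored. Also, an update of
$S$ touches each filter key $O(1)$ times, so the overflow dictionary
undergoes $O(n^2)$ updates in all, few enough for a union bound.}
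In the unlikely event that the overflow dictionary fills up, we rebuild
from the list with new random choices.

The supposition is removed by standard global rebuilding~\cite{overmars}.
A phase that begins with $n$ elements lasts $\lceil n/4 \rceil$ updates.
During the phase we initialize a fresh copy of the structure and insert
the elements of $S$ into it in increasing order, handling $O(1)$ words or
elements per update. Updates to the part already copied are applied to
both copies. The fresh copy then serves the next phase. Each copy
receives $O(n)$ updates, $|S| = \Theta(n)$ throughout its life, and time
and space grow by a constant factor.

\subsection{Performing Updates}

Let $y$ be the element being inserted or deleted. The predecessor
structure finds its neighbors $x < y < z$. Let $p$ be the longer of
$\lcp(x,y)$ and $\lcp(y,z)$. This is the longest prefix that $y$ shares
with any other element.

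We begin with item 2. Fix $t$, and let $u$ be the longest prefix of $p$
that has order $t$. Only the entry for $u$ can change. Indeed, at a
shorter prefix of order $t$, the digit of $y$ lies within $p$ and is
shared with another element. A longer prefix of $y$ of order $t$ is
extended by no other element, so it splits neither before nor after the
update. Let $c$ be the digit of $y$ after $u$. No other element extending
$u$ has this digit, because $|u| + B^t > |p|$.

\begin{itemize}
\item \emph{Insertion.} We must first learn whether $u$ is already a key.
  Read $(f,g) = D_t[u]$, and test whether $f \neq g$ and $\lcp(uf,ug)$ is
  a branching node. If $u$ splits, the value is genuine and the test
  succeeds. Conversely, if the test succeeds, that branching node shows
  that $u$ splits. If the test fails, all elements extending $u$ have one
  digit, and we set $f$ and $g$ to it by inspecting whichever of $x,z$
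  extends $p$. In both cases we store
  $D_t[u] = (\min\{f,c\}, \max\{g,c\})$.

\item \emph{Deletion.} Here $u$ splits, so $(f,g) = D_t[u]$ is genuine.
  If $f = c$, replace $f$ by the digit of $z$. If $g = c$, replace $g$ by
  the digit of $x$. Delete the key if now $f = g$, and otherwise store the
  new value.
\end{itemize}

Items 1 and 3 are straightforward. An insertion replaces the pair $(x,z)$
by the pairs $(x,y)$ and $(y,z)$, and a deletion does the reverse. We
delete the entries of the old pairs, insert those of the new pairs, and
update the list and the predecessor structure. The total time is
$O(T_{pred} + Bh)$. The keys given to the filters depend only on the
updates to $S$, as Lemma~\ref{lem:filter} requires.

\subsection{Answering Queries}

We use the reduction of \cite{mnsw,abr}, in the form given in
\cite{gglp}. If $a < b$, let $p = \lcp(a,b)$, so that $a$ extends $p0$ and
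$b$ extends $p1$. If $[a,b]$ contains an element extending $p0$, it
contains $\max(p0)$. If it contains one extending $p1$, it contains
$\min(p1)$. So it suffices to compute these two candidates and compare
them with $a$ and $b$. If $a = b$, the only candidate is $\max(a)$.

By symmetry we only show how to compute $\max(v)$, for a node $v$ that
contains a zero. (For $\min$, exchange $0$ with $1$, $g$ with $f$, and $L$
with $R$.) We may assume that $v$ is active. On an inactive node, the
procedure below runs within the same time bound and produces either
nothing or an element that does not extend $v$, which we discard.

Let $\ell = |v|$ and $x = \max(v)$. As $x \neq 1^w$, it has a successor
$y$ in $S$. Let $d = |\lcp(x,y)|$. We have $d < \ell$, since $y$ does not
extend $v$. \emph{It is enough to find $d$}, because the dictionary maps
$v|_d$ to $(x,y)$.

Call $e$ a \emph{left turn} if $e < \ell$, the node $v|_e$ is branching,
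and the next bit of $v$ is $0$. The dictionary lets us test this in
constant time.

\begin{lemma} \label{lem:turn}
  The largest left turn is $d$.
\end{lemma}

\begin{proof}
  The elements $z > x$ of $S$ are those that leave the path of $v$ by a
  $1$ where $v$ has a $0$. So the left turns are exactly the numbers
  $|\lcp(x,z)|$ for such $z$. This length is greatest for the closest
  one, $z = y$.
\end{proof}

Let $\ell_t$ be $\ell$ rounded down to a multiple of $B^t$. Then
$\ell = \ell_0 \geq \ell_1 \geq \dots \geq \ell_h = 0$. The next lemma
compares the unknown $d$ with any $\ell_t$ in constant time.

\begin{lemma} \label{lem:test}
  Let $0 < t < h$ and $u = v|_{\ell_t}$. Let $(f,g)$ be whatever $D_t$
  returns for $u$, and let $e = |\lcp(v,ug)|$. Then $d \geq \ell_t$ if and
  only if $e$ is a left turn.
\end{lemma}

\begin{proof}
  Whatever $g$ is, $e \geq \ell_t$. So if $e$ is a left turn,
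  Lemma~\ref{lem:turn} gives $d \geq e \geq \ell_t$.

  Conversely, suppose $d \geq \ell_t$. Then $x$ and $y$ both extend $u$,
  and their digits differ because $d < \ell < \ell_t + B^t$. Hence $u$
  splits, and $g$ really is the digit of $z = \max(u) \geq y$. The strings
  $ug$ and $z$ agree on their first $\ell$ bits, so $e = |\lcp(v,z)|$. As
  $z > x$, this is a left turn.
\end{proof}

We know that $\ell_h \leq d < \ell_0$. Binary search on $t$, using
Lemma~\ref{lem:test}, finds in $O(1 + \lg h)$ time the $t$ with
\[ \ell_{t+1} \leq d < \ell_t . \]
Now $\ell_t$ is a multiple of $B^t$ with
$d < \ell_t < \ell_{t+1} + B^{t+1} \leq d + B^{t+1}$, and
$v|_{\ell_t} = x|_{\ell_t}$. So the pair $(x,y)$ owns the entry
$L[t, v|_{\ell_t}]$, and reading it gives $d$. This completes the proof
of (\ref{eq:main}).

\section{Obtaining the Tradeoffs}

\paragraph{Faster updates.}
For part (i) of Theorem~\ref{thm:range}, thin out item 3: for each pair
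and each $t$, keep only the entries with the smallest $i$. The update
time drops to $O(T_{pred} + h)$, and the space does not grow.

Only the last step of the query changes. The smallest multiple of $B^t$
above $d$ lies in $(\ell_{t+1}, \ell_t]$, an interval that contains fewer
than $B$ multiples of $B^t$. We read $L[t, v|_i]$ for each such multiple
$i$. One of the results is $d$, and by Lemma~\ref{lem:turn} it is the
largest result that is a left turn. The query time is $O(\lg h + B)$.

Let $B$ be the largest power of two not exceeding
$4 \min\{T_q, w^{1/4}\}$. Then $h = O(1 + \lg_{T_q} w)$, and queries take
time $O(\lg\lg w + T_q) = O(T_q)$. This proves part (i).

\paragraph{Faster queries.}
For part (ii), use (\ref{eq:main}) as it stands, with $B$ the largest
power of two not exceeding $4 \min\{T_u / \lg w,\, w^{1/4}\}$. Both $h$
and $T_{pred}$ are $O(\lg w)$, so updates take time $O(T_u)$. Write
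$\lambda = \lg_{T_u} w$. If $T_u \geq \lg^2 w$, then
$B \geq \min\{\sqrt{T_u}, w^{1/4}\}$, so $h = O(1 + \lambda)$. Otherwise
$\lambda \geq \lg w / (2 \lg\lg w)$, so $h = O(\lg w) = O(\lambda^2)$. In
both cases the query time is $O(1 + \lg h) = O(\lg(2 + \lambda))$. This
proves part (ii), and with it Theorem~\ref{thm:range}.

\end{document}
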